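\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\pd}{\partial}
\newcommand{\lin}{\mathcal{L}}
\newcommand{\el}{\mathcal{E}}
\newcommand{\dr}{\mathcal{D}}
\newcommand{\lev}{\mathcal{N}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Dirichlet Problem for Self-Similar Graphs]{The Dirichlet Problem for Self-Similar Graphs under Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smooth domains of $\R^n$, bounded or not, over which every continuous boundary function is attained by a self-shrinking graph. They are those whose boundary has nonnegative Gaussian mean curvature and is not itself a self-shrinker. For the exterior of a ball of radius $R$ about the origin, this means $R>\sqrt{n-1}$. On each of these domains, uniqueness fails for some data. On an arbitrary domain with compact boundary, we solve the problem for small data with Lipschitz constant less than $1/\sqrt{n-1}$, and this constant is optimal. No symmetry is assumed.
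\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of $\R^{n+1}$ shrinks homothetically under mean curvature flow if
\begin{equation}\label{eq:shrinker}
H+X\cdot\nu=0,
\end{equation}
where $\nu$ is a unit normal and $H\nu$ is the mean curvature vector. For the graph of a function $u$ over $\Omega\subset\R^n$, the corresponding Dirichlet problem is
\begin{equation}\label{eq:DP}
\el(u):=g^{ij}(Du)D_{ij}u-x\cdot Du+u=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\pd\Omega,
\end{equation}
with $g^{ij}(p)=\delta^{ij}-p_ip_j/(1+|p|^2)$. Because of the sign of the term $u$, there is no comparison principle.

Nguyen \cite{Ng2} solved \eqref{eq:DP} on $\R^2\setminus\bar B_R$ for $\sqrt3/2<R<2$, assuming that $f$ is small in $C^4$ and that $f(\theta)=-f(-\theta)=f(\pi/N-\theta)$ with $N\geq5$. Small symmetric graphs of this kind form the ends of the complete self-shrinkers built later by Nguyen \cite{Ng3} and by Kapouleas, Kleene and M{\o}ller \cite{KKM}. Conical ends of revolution were found by Kleene and M{\o}ller \cite{KM}, and entire solutions are linear by a theorem of Wang \cite{Wa}. For large data, the closest work we know is that of Casteras, Heinonen and Holopainen \cite{CHH} on weighted minimal graphs. They require the logarithm of the weight to have bounded gradient, which, as they point out, excludes \eqref{eq:shrinker}.

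For the minimal surface equation on bounded domains, the picture is classical. Jenkins and Serrin \cite{JS} proved that all continuous data are attained exactly when the boundary is mean convex. Williams \cite{Wi} proved that small data with Lipschitz constant less than $1/\sqrt{n-1}$ are attained on any domain, and that this constant is optimal. We obtain the counterparts of both theorems for \eqref{eq:DP}.

\subsection{Main results}
Throughout, $n\geq2$, and a \emph{domain} is a nonempty connected open set, other than the whole space, with smooth boundary. A \emph{solution} belongs to $C^2(\Omega)\cap C(\bar\Omega)$. No growth condition is imposed on solutions or on data. Let $\eta$ be the inner unit normal of $\pd\Omega$ and $H_{\pd\Omega}\,\eta$ its mean curvature vector. The \emph{Gaussian mean curvature} of the boundary is
\[
h=H_{\pd\Omega}+x\cdot\eta .
\]

\begin{theorem}\label{thm:large}
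Let $\Omega\subset\R^n$ be a domain. Problem \eqref{eq:DP} has a solution for every $f\in C(\pd\Omega)$ if and only if $h\geq0$ and $h\not\equiv0$.
\end{theorem}

In contrast with \cite{JS}, the borderline case $h\equiv0$ is excluded.

Put $K_n=1/\sqrt{n-1}$. Lipschitz constants refer to the distance of $\R^n$. A \emph{symmetry} of a function $f$ on $\pd\Omega$ or on $\Omega$ is an identity $f\circ\Theta=f$ or $f\circ\Theta=-f$, where $\Theta\in O(n)$ preserves $\Omega$.

\begin{theorem}\label{thm:small}
Let $\Omega\subset\R^n$ be a domain.
\begin{enumerate}
\item[(a)] Suppose that $\pd\Omega$ is compact and $K<K_n$. There is an $\eps>0$ such that, for every $K$-Lipschitz $f$ with $|f|\leq\eps$, problem \eqref{eq:DP} has a solution with all the symmetries of $f$.
\item[(b)] Suppose that $h<0$ somewhere. For every $\eps>0$ there is a $K_n$-Lipschitz $f$ with $|f|\leq\eps$ for which \eqref{eq:DP} has no solution. It can be taken smooth except at one point, and smooth everywhere if $n=2$.
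\end{enumerate}
\end{theorem}

The exterior of $B_R$ has $h=R-(n-1)/R$, and we get the following.

\begin{corollary}\label{cor:ball}
On $\R^n\setminus\bar B_R$, problem \eqref{eq:DP} is solvable for all continuous data if and only if $R>\sqrt{n-1}$. Theorem \ref{thm:small}(a) applies for every $R>0$, with $\eps$ uniform for $R$ in a compact subset of $(0,\infty)$. Every solution is smoothly asymptotic to a cone.
\end{corollary}

This contains the main theorem of \cite{Ng2}. Its symmetry assumption and its restriction on $R$ are unnecessary, and its smallness assumption can be dropped exactly when $R>1$. That range includes the radius $R=\sqrt2$ at which the plane meets the shrinking sphere.

One cannot add uniqueness to Theorem \ref{thm:large} on any domain.

\begin{theorem}\label{thm:nonunique}
If $h\geq0$ and $h\not\equiv0$, then \eqref{eq:DP} has at least two solutions for some bounded smooth $f$.
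\end{theorem}

Solutions are obtained as limits of solutions of truncated problems on bounded sets, which we solve by a degree argument. For large data, the main point is a local height estimate. It starts at a single boundary point where $h>0$, spreads along the boundary, and enters the domain along the level sets of a hyperbolic distance function. For small data, the main point is that the zero solution is isolated even when the linearized operator has a kernel. Since $\el$ is odd, Borsuk's theorem then replaces the implicit function theorem. Nonexistence is treated in Section \ref{sec:non} and uniqueness in Section \ref{sec:unique}.

\section{Definitions}

\subsection{Gaussian mean curvature}
For any hypersurface with a unit normal $\eta$, we put $H=-\operatorname{div}\eta$ and $h=H+x\cdot\eta$. If $Dp\neq0$ and $e=Dp/|Dp|$, let
\[
\lev p=\Delta p-D^2p(e,e)-x\cdot Dp .
\]
Then $\lev p=-|Dp|\,h$, where $h$ refers to the level set of $p$ with normal $e$.

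We denote by $d$ the signed distance to $\pd\Omega$, positive in $\Omega$. If $x$ is close to the boundary, $y$ is its nearest boundary point and $\kappa_i$ are the principal curvatures at $y$, then
\begin{equation}\label{eq:dist}
\Delta d-x\cdot Dd=-h(y)-d-\sum_i\frac{\kappa_i^2\,d}{1-\kappa_id}.
\end{equation}

\subsection{Modified equations and the drift Laplacian}
Points of $\R^{n+1}$ are written $X=(x,z)$. We will use equations
\begin{equation}\label{eq:mod}
g^{ij}(Du)D_{ij}u-b(x)\cdot Du+\beta(u)=0,
\end{equation}
where $b$ is a smooth vector field and $\beta$ is smooth and odd with $|\beta(z)|\leq|z|$. Fix such functions $\beta_k$ with $\beta_k(z)=z$ for $|z|\leq k$ and $\beta_k(z)=0$ for $|z|\geq2k$.

Let $S$ be the graph of a solution, $\nabla$ the gradient along $S$, $\nu$ the upward normal, and $\nu_z=(1+|Du|^2)^{-1/2}$ its last component. With $Z=(b(x),\beta(z))$, equation \eqref{eq:mod} reads $H=-Z\cdot\nu$. Hence the operator $\dr=\Delta_S-Z\cdot\nabla$ acts on a function $F$ on $\R^{n+1}$ by
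\begin{equation}\label{eq:drift}
\dr F=\Delta F-D^2F(\nu,\nu)-Z\cdot DF .
\end{equation}
For solutions of $\el(u)=0$ we have $Z=X$, so $\dr z=-z$ and $\dr|X|^2=2n-2|X|^2$.

Two elementary facts are used repeatedly. At an interior maximum of $F|_S$, the vector $DF$ is parallel to $\nu$ and $\dr F\leq0$. At a positive interior maximum of $F/G$ on $S$, where $G>0$, we have $\dr F/F\leq\dr G/G$.

\section{The Problem on Bounded Sets}

This section adapts standard tools to \eqref{eq:mod}.

\subsection{Bounds on the gradient}
We follow Korevaar \cite{Ko}; compare \cite{CHH}.

\begin{lemma}\label{lem:grad}
Let $u$ solve \eqref{eq:mod}, with $|Z|+|DZ|\leq M$ on $S$.
\begin{enumerate}
\item[(a)] If $r\leq1$ and $|u-u(x_0)|\leq Mr$ on $\bar B_r(x_0)$, then $|Du(x_0)|\leq C(n,M)$.
\item[(b)] If $U$ is bounded, $u\in C^1(\bar U)$ and $|u|\leq M$, then
$\sup_U|Du|\leq C(n,M)(1+\sup_{\pd U}|Du|)$.
\end{enumerate}
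\end{lemma}

\begin{proof}
The identity $\Delta_S\nu=-|A|^2\nu-\nabla H$ gives
\[
\dr\nu_z=(-|A|^2+\beta'-\nu\cdot D_\nu Z)\,\nu_z\leq C\nu_z .
\]
So $\dr\zeta\leq C\zeta$ at a positive interior maximum of $\zeta/\nu_z$.

For (b), take $\zeta=e^{\lambda z}$, for which $\dr\zeta=(\lambda^2(1-\nu_z^2)-\lambda\beta)\zeta$. If $\lambda$ is large, an interior maximum has $\nu_z^2\geq1/2$, and the estimate follows.

For (a), rescale to $r=1$, which does not increase $|Z|+|DZ|$. Take $\zeta=e^{\lambda p}-1$ with
\[
p=\frac12+\frac{z-u(x_0)}{2M}-|x-x_0|^2 .
\]
On $S$ we have $p\leq1$, with $p=1/2$ over $x_0$ and $p\leq0$ over $\pd B_1(x_0)$. If $\nu_z$ is less than a small constant $c(M)$, then $|\nabla p|\geq1/(4M)$, and so $\dr\zeta=e^{\lambda p}(\lambda^2|\nabla p|^2+\lambda\dr p)>C\zeta$ for $\lambda$ large. Thus $\nu_z\geq c(M)$ at the maximum of $\zeta/\nu_z$, which bounds $1/\nu_z$ over $x_0$.
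\end{proof}

By the interior estimates of \cite[Chapters 6 and 13]{GT}, locally bounded families of solutions are therefore precompact in $C^2_{\rm loc}$.

\subsection{Barriers at the boundary}
The next barrier is the one of \cite{JS} and \cite[Chapter 14]{GT}.

\begin{lemma}\label{lem:barrier}
Given $M\geq1$, there are $d_0\in(0,1/M)$ and a smooth increasing concave function $\psi$ on $[0,d_0]$, with $\psi(0)=0$, $\psi(d_0)\geq2M$ and $t\psi'(t)\leq1$, such that $w=\varphi+\psi(d)$ satisfies
\[
g^{ij}(Dw)D_{ij}w\leq\psi'(d)\Delta d-M
\]
wherever $0<d<d_0$ and $|D\varphi|,|D^2\varphi|,|D^2d|\leq M$.
\end{lemma}

\begin{proof}
Let $\psi(t)=\mu^{-1}\log(1+\lambda t)$, so that $\psi''=-\mu\psi'^2$ and $t\psi'\leq1/\mu$. If $\psi'\geq2M$, then $\psi'^2/4\leq1+|Dw|^2\leq4\psi'^2$. Since $D^2d(Dd,\cdot)=0$, we get
\[
g^{ij}(Dw)D_{ij}w\leq\psi'\Delta d+C(n,M)-\mu/4 .
\]
Choose $\mu$ large, then $d_0$ small, then $\lambda$ so large that $\psi'(d_0)\geq2M$ and $\psi(d_0)\geq2M$.
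\end{proof}

\begin{corollary}\label{cor:boundary}
Suppose that $H_{\pd\Omega}+b\cdot\eta\geq0$ near $y\in\pd\Omega$. Consider solutions of \eqref{eq:mod} that are uniformly bounded near $y$. If their boundary values are bounded in $C^2$, then $|u(x)-u(y)|\leq C|x-y|$ near $y$, with a uniform $C$. If their boundary values are equicontinuous at $y$, so are the solutions.
\end{corollary}

\begin{proof}
Let $r$ be small and let $\varphi$ be smooth, with $u\leq\varphi$ on $\pd(\Omega\cap B_r(y))$. In $\Omega\cap B_r(y)$ we have $\Delta d-b\cdot Dd\leq Cd$. For $M$ large, the function $w$ of Lemma \ref{lem:barrier} thus satisfies $g^{ij}(Dw)D_{ij}w-b\cdot Dw<-\sup|u|$. So $u-w$ has no interior maximum in $B_r(y)\cap\{0<d<d_0\}$, and $u\leq\varphi+\psi'(0)d$ there. For the first assertion take $\varphi=f+C|x-y|^2$, with $f$ a $C^2$ extension of the boundary values. For the second take $\varphi=u(y)+\eps+C_\eps|x-y|^2$. The same applies to $-u$.
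\end{proof}

\subsection{A degree argument}

\begin{lemma}\label{lem:degree}
Let $U$ be a bounded smooth open set, $\varphi\in C^\infty(\pd U)$, and let $\mathcal O=-\mathcal O$ be an open neighborhood of $0$ in $C(\bar U)$. Suppose that the solutions of \eqref{eq:mod} in $C^2(\bar U)\cap\bar{\mathcal O}$ with boundary values $s\varphi$, $0\leq s\leq1$, lie in $\mathcal O$ and are bounded in $C^1(\bar U)$. Then $\mathcal O$ contains a solution with boundary values $\varphi$. It can be chosen with all the symmetries of $\varphi$ that preserve $U$ and $b$.
\end{lemma}

\begin{proof}
Work in the subspace of $C^{1,1/2}(\bar U)$ defined by these symmetries. Let $T_sv$ be the solution $u$ of $g^{ij}(Dv)D_{ij}u=b\cdot Dv-\beta(v)$ with boundary values $s\varphi$. This is a compact homotopy. Its fixed points in $\bar{\mathcal O}$ are bounded in $C^{1,1/2}$, by the global H\"older estimate for the gradient \cite[Theorem 13.7]{GT} and the Schauder estimates. So the Leray--Schauder degree of $I-T_s$ on the intersection of $\mathcal O$ with a large ball does not depend on $s$. Since $T_0$ is odd, this degree is odd by Borsuk's theorem \cite[Theorem 8.3]{De}.
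\end{proof}

If $\beta=\beta_k$, the weak maximum principle gives $|u|\leq\max(2k,\sup|\varphi|)$. By Lemma \ref{lem:grad}(b), the required $C^1$ bound then reduces to a gradient bound on $\pd U$.

\section{Bounds on the Function $u$}

\subsection{A hyperbolic distance function}
The use of a complete conformal metric on a ball is taken from Ilmanen's localized avoidance principle; see \cite[Appendix C]{CCMS}. Corollary \ref{cor:frankel} below is a variant of the Frankel theorems for shrinkers in \cite{CM,NZ}.

Let $U\subset\R^m$ be a domain with $h\geq0$. Let
\[
\phi(X)=c+a\cdot X-|X|^2,\qquad c>2(m-1),\quad a\in\R^m,
\]
and suppose that the ball $\ball=\{\phi>0\}$ meets $\pd U$. The metric $\phi^{-2}|dX|^2$ on $\ball$ is complete, with constant negative curvature. Let $\hat d$ be the distance to $\pd U\cap\ball$ in this metric. Since $\phi$ is Lipschitz on $\ball$,
\begin{equation}\label{eq:proper}
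\hat d(X)\to\infty\quad\text{if $X\to\pd\ball$ while $\operatorname{dist}(X,\pd U)\geq\delta>0$.}
\end{equation}

\begin{lemma}\label{lem:ilmanen}
For each compact subset of $U\cap\ball$ there is a $c_0>0$ with the following property. Near every point $X_0$ of this subset there is a smooth function $\tilde d\geq\hat d$ such that, at $X_0$,
\[
\tilde d=\hat d,\qquad|D\tilde d|=1/\phi,\qquad D^2\tilde d\leq1/c_0,\qquad\lev\tilde d\leq-c_0 .
\]
\end{lemma}

\begin{proof}
Parallel hypersurfaces of the new metric move with Euclidean velocity $\phi\eta$. Along such a family $\Sigma_t$,
\begin{align*}
\pd_th&=\Delta_{\Sigma_t}\phi-X\cdot\nabla^{\Sigma_t}\phi+(|A|^2+1)\phi\\
&=h\,\eta\cdot D\phi+c-2(m-1)+|X|^2+|A|^2\phi .
\end{align*}
Since $\pd_t\phi=\phi\,\eta\cdot D\phi$, it follows that
\begin{equation}\label{eq:riccati}
\pd_t(h/\phi)\geq\frac{c-2(m-1)}{\max\phi}=:c_1>0 .
\end{equation}

Take a shortest geodesic from $\pd U$ to $X_0$, starting at $Y$. There is no focal point before $X_0$. To deal with the cut locus we use Calabi's device. Let $\Sigma'\subset\R^m\setminus U$ be a small piece of hypersurface through $Y$ whose principal curvatures at $Y$ are those of $\pd U$ minus $\eps$. Then $\Sigma'$ has no focal point on the closed geodesic segment, so its normal exponential map defines a smooth signed distance $\tilde d$ near the segment.

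A path from $\Sigma'$ to a point of $U$ meets $\pd U$. Hence, near $X_0$, we have $\tilde d\geq\hat d$. Also $\tilde d$ is at most the hyperbolic distance to $Y$ there. Both inequalities are equalities at $X_0$, and the second bounds $D^2\tilde d(X_0)$ from above. Finally, \eqref{eq:riccati} gives
\[
-\lev\tilde d(X_0)\geq c_1\hat d(X_0)-(m-1)\eps/\phi(Y)\geq\tfrac12c_1\hat d(X_0)
\]
for small $\eps$.
\end{proof}

\begin{corollary}\label{cor:frankel}
Let $\Omega$ be a domain with $h\geq0$.
\begin{enumerate}
\item[(a)] $\pd\Omega$ is connected.
\item[(b)] If $u$ solves \eqref{eq:DP} and $f\geq M>0$, then $u\geq M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Sigma$ be a hypersurface that meets $\ball$, has no boundary there, and meets $\bar\ball$ in a compact subset of $U$. By \eqref{eq:proper}, $\hat d|_\Sigma$ attains its minimum. At that point $\Sigma$ touches a level set of $\tilde d$ from the side to which $D\tilde d$ points. So $\Sigma$ has $h>0$ there, with respect to the normal in the direction of $D\tilde d$.

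(a) Suppose that $\Sigma_1$ and $\Sigma$ are different components of $\pd\Omega$. Each separates $\R^n$. Let $U$ be the side of $\Sigma_1$ that contains $\Omega$, and let $\ball$ be a large ball about $0$. The shortest geodesic from $\Sigma_1$ reaches $\Sigma$ from the side that contains $\Omega$. So $D\tilde d$ points out of $\Omega$, which contradicts $h\geq0$.

(b) Take $U=\Omega\times\R$ and $\phi=\lambda(M-z)-|X|^2$ with $\lambda$ large. Then $\bar\ball\subset\{z<M\}$ misses the boundary of the graph $S$. Since $S$ has $h=0$, it cannot meet $\ball$. As $\lambda\to\infty$, these balls exhaust $\{z<M\}$.
\end{proof}

\subsection{Propagation of bounds}

\begin{definition}
Let $V\subset\R^n$ be bounded and open. A continuous function $p\geq0$ on $\bar V$ is \emph{admissible} if there is a $c>0$ such that near each $x_0\in V$ there is a smooth $\tilde p\leq p$ with
\[
\tilde p=p,\qquad|D\tilde p|\geq c,\qquad D^2\tilde p\geq-1/c,\qquad\lev\tilde p\geq c\qquad\text{at }x_0 .
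\]
\end{definition}

\begin{lemma}\label{lem:propagate}
If $p$ is admissible, there are $l$ and $C$, depending only on $p$, such that every solution of \eqref{eq:mod} on $V$ with $b=x$ satisfies
\[
\sup_Vp^l|u|\leq\max\Big(C,\ \sup_{\pd V}p^l|u|\Big).
\]
\end{lemma}

\begin{proof}
Take $l\geq\max(1,2\sup p/c)$. Suppose that $p^lu$ has a positive maximum $\Lambda$ at $x_0\in V$. Put $G(t)=\Lambda t^{-l}$. Then $G(\tilde p)$ touches $u$ from above at $x_0$, and $\beta(u)\leq G$ there. With $e=D\tilde p/|D\tilde p|$, we get
\begin{align*}
0&\leq G'\lev\tilde p+\frac{G'D^2\tilde p(e,e)+G''|D\tilde p|^2}{1+G'^2|D\tilde p|^2}+G\\
&\leq-\frac c2|G'|+\frac1{c^3|G'|}+\frac2G,
\end{align*}
where we used $G=p|G'|/l$ and $G''/G'^2\leq2/G$. As $p$ is bounded, this bounds $\Lambda$. The same holds for $-u$.
\end{proof}

\subsection{The height estimate}

\begin{lemma}\label{lem:height}
Suppose that $h\geq0$ and $h\not\equiv0$. For every compact $\mathcal K\subset\bar\Omega$ there are $r$ and $C$, independent of $\beta$, such that every solution of \eqref{eq:mod} on $\Omega\cap B_r$ with $b=x$ satisfies
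\[
\sup_{\mathcal K}|u|\leq C\Big(1+\sup_{\pd\Omega\cap B_r}|u|\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Near the boundary.}
Let $h(y_0)>0$ and let $y_1\in\pd\Omega$ be arbitrary. Since $\pd\Omega$ is connected, it contains a closed coordinate ball $\{|s|\leq1\}$ with center $y_0$ and with $y_1$ in its interior. Extend
\[
\sigma=e^{\mu(1-|s|^2)}-1
\]
to be constant along the normals. Fix a neighborhood of $y_0$ on which $h\geq h(y_0)/2$. For $\mu$ large, $\Delta\sigma-x\cdot D\sigma\geq1$ over the rest of the coordinate ball.

Let $p=\eps\sigma-d$ on the set $V=\{0<d<\eps\sigma\}$. We have $Dp=-Dd+O(\eps)$, $D^2d(Dd,\cdot)=0$ and $D^2\sigma(Dd,Dd)=0$. Hence $D^2p(Dp,Dp)=O(\eps^2)$, and by \eqref{eq:dist},
\[
\lev p\geq h+\eps(\Delta\sigma-x\cdot D\sigma)-C\eps^2\geq\eps/2
\]
for small $\eps$. So $p$ is admissible. It vanishes on $\pd V\setminus\pd\Omega$ and is positive at $y_1$. Lemma \ref{lem:propagate} gives the estimate on a neighborhood of $y_1$ in $\bar\Omega$.

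\emph{Step 2: Away from the boundary.}
Let $\ball=B_\rho$ contain $\mathcal K$ and meet $\pd\Omega$, with $\rho^2>2(n-1)$, and define $\hat d$ with $U=\Omega$. By Step 1 and compactness, the estimate holds on $\bar B_\rho\cap\{0\leq d\leq\delta\}$ for some $\delta>0$. Let $T>\max_{\mathcal K}\hat d$ and
\[
V=\{x\in B_\rho: d>\delta,\ \hat d<T\},\qquad p=T-\hat d .
\]
By \eqref{eq:proper}, $\bar V$ is a compact subset of $\Omega\cap B_\rho$, so $p$ is admissible by Lemma \ref{lem:ilmanen}. On $\pd V$, either $p=0$ or $d=\delta$. Lemma \ref{lem:propagate} finishes the proof.
\end{proof}

\section{A Solution for Arbitrary Data}\label{sec:large}

We prove that the conditions of Theorem \ref{thm:large} are sufficient. Extend $f$ continuously to $\R^n$ and take smooth $f_k\to f$ locally uniformly. Choose bounded smooth open sets $\Omega_k$ with $\Omega_k\cap B_k=\Omega\cap B_k$. Choose smooth fields $b_k$, equal to $x$ on $B_{k-1}$, such that $H_{\pd\Omega_k}+b_k\cdot\eta\geq0$ on $\pd\Omega_k$. For this it suffices to add to $x$ a large multiple of an extension of the inner normal of $\Omega_k$, cut off in $B_k\setminus B_{k-1}$.

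Corollary \ref{cor:boundary} gives a boundary gradient estimate for \eqref{eq:mod} on $\Omega_k$, with $b=b_k$ and $\beta=\beta_k$. Lemma \ref{lem:degree} with $\mathcal O=C(\bar\Omega_k)$ yields a solution $u_k$ with boundary values $f_k$.

By Lemma \ref{lem:height}, on each compact subset of $\bar\Omega$ the $u_k$ are uniformly bounded for large $k$. In particular, they eventually satisfy $\el(u_k)=0$ there. They are equicontinuous at each boundary point by Corollary \ref{cor:boundary}, and precompact in $C^2_{\rm loc}(\Omega)$ by Lemma \ref{lem:grad}. A subsequence converges locally uniformly on $\bar\Omega$ to a solution of \eqref{eq:DP}. \qed

\section{A Solution for Small Data}

In this section $\pd\Omega$ is compact. Fix $R_0\geq\sqrt{2n+1}$ with $\pd\Omega\subset B_{R_0-1}$, and put
\[
\|u\|=\sup_{\Omega\cap B_{R_0}}|u| .
\]
If $\Omega$ is bounded, everything that concerns $\{|x|\geq R_0\}$ is to be omitted.

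\subsection{Behavior at infinity}
As in \cite{Ng2}, we use the interior estimates of Ecker and Huisken \cite[Theorems 2.3 and 3.4]{EH}. For a graphical mean curvature flow, they bound all derivatives, away from the lateral boundary and the initial time, in terms of the height and the initial gradient.

\begin{lemma}\label{lem:infinity}
Let $\el(u)=0$ near $\{|x|\geq R_0\}$ and $|u|\leq\delta$ on $\pd B_{R_0}$. Then $|u|\leq\delta|x|$ for $|x|\geq R_0$, and
\[
|Du|+|x||D^2u|\leq C\delta\quad\text{for }|x|\geq3R_0,
\]
where $C$ depends only on $n$, $R_0$ and an upper bound for $\delta$. As $\lambda\to0$, the functions $\lambda u(x/\lambda)$ converge in $C^\infty_{\rm loc}(\R^n\setminus\{0\})$ to a function homogeneous of degree one.
\end{lemma}

\begin{proof}
Let $G=|X|-n/|X|$. For $|x|\geq R_0$ we have $G>\sqrt{1+z^2}$. Since $G$ is an increasing concave function of $|X|$ and $\dr|X|\leq-G$, we have $\dr G\leq-G$. So $G_\eps=G+\eps|X|^2$ satisfies $\dr G_\eps<-G_\eps$, whereas $\dr z=-z$. The quotients $\pm z/G_\eps$ thus have no positive interior maximum on $S$, and they tend to $0$ at infinity. Letting $\eps\to0$, we get $|z|\leq\delta(1+\delta^2)^{-1/2}|X|$, that is, $|u|\leq\delta|x|$.

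The function $v(x,t)=\sqrt{-2t}\,u(x/\sqrt{-2t})$ solves $\pd_tv=g^{ij}(Dv)D_{ij}v$ for $|x|>R_0$ and $-1/2\leq t<0$, and $|v|\leq\delta|x|$. Lemma \ref{lem:grad} bounds its initial gradient locally. So all derivatives of $v$ are bounded near $\{|x|=2R_0\}$ for $-1/3\leq t<0$. Regarding the equation as a linear one, we obtain $|Dv|+|D^2v|\leq C\delta$ on this sphere for $-1/4\leq t<0$, which is the stated estimate. Since the time derivatives are bounded, $v(\cdot,t)$ converges smoothly near the sphere as $t\to0$. The last assertion follows by scaling.
\end{proof}

\subsection{The zero solution is isolated}
The linearization of $\el$ at $0$ is $\lin=\Delta-x\cdot D+1$. It may have a kernel, and in that case the cubic term of $\el$ decides.

\begin{lemma}\label{lem:isolated}
There is a $\delta_0>0$ such that \eqref{eq:DP} with $f=0$ has no solution with $0<\|u\|\leq\delta_0$.
\end{lemma}

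\begin{proof}
Suppose that $u_k$ are solutions with $0<\delta_k=\|u_k\|\to0$. For a small fixed $d_0$ and large $k$, the function $w=\delta_k(2d/d_0-d^2/d_0^2)$ satisfies
\[
g^{ij}(Dw)D_{ij}w-x\cdot Dw\leq\delta_k(-d_0^{-2}+Cd_0^{-1})<-\delta_k
\]
in $\{0<d<d_0\}$. Hence $|u_k|\leq w$ there. With Lemma \ref{lem:infinity}, this gives $|u_k|\leq C\delta_kd$ in $\Omega$. In $\Omega\cap B_{3R_0}$ we apply Lemma \ref{lem:grad}(a) on balls of radius $\min(d/2,1)$, followed by the interior H\"older gradient and Schauder estimates. Together with Lemma \ref{lem:infinity}, they give
\begin{equation}\label{eq:scaled}
d^{-1}|u_k|+|Du_k|+d\,|D^2u_k|\leq C\delta_k\quad\text{in }\Omega .
\end{equation}
A subsequence of $u_k/\delta_k$ converges, locally uniformly on $\bar\Omega$ and in $C^2_{\rm loc}(\Omega)$, to a function $v$ with $\lin v=0$, $v|_{\pd\Omega}=0$ and $\|v\|=1$. It is smooth on $\bar\Omega$ and inherits the bounds \eqref{eq:scaled} with $C$ in place of $C\delta_k$.

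Let $dm=e^{-|x|^2/2}dx$. The operator $\lin$ is symmetric with respect to $dm$, so
\[
0=\int_\Omega v\,\lin u_k\,dm=\int_\Omega v\,\frac{D^2u_k(Du_k,Du_k)}{1+|Du_k|^2}\,dm .
\]
The bounds \eqref{eq:scaled} justify the integration by parts. They also let us divide by $\delta_k^3$ and pass to the limit. Differentiating $\lin v=0$ gives $(\Delta-x\cdot D)D_iv=0$, hence $(\Delta-x\cdot D)|Dv|^2=2|D^2v|^2$. Therefore
\begin{align*}
0=\int_\Omega v\,D^2v(Dv,Dv)\,dm&=\frac14\int_\Omega D(v^2)\cdot D|Dv|^2\,dm\\
&=-\frac12\int_\Omega v^2|D^2v|^2\,dm .
\end{align*}
So $v$ is affine. It vanishes on the compact hypersurface $\pd\Omega$, which lies in no hyperplane. Thus $v=0$, a contradiction.
\end{proof}

\subsection{Estimates at the boundary}
The next lemma is the analogue of Williams' boundary estimate \cite{Wi}.

\begin{lemma}\label{lem:williams}
Let $K<K_n$. There are $\delta_1,r,C>0$ such that, if $\el(u)=0$ in $\Omega\cap B_{R_0}$, $\|u\|\leq\delta_1$, and $f=u|_{\pd\Omega}$ is $K$-Lipschitz, then
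\[
|u(x)-f(y)|^2\leq C|x-y|\quad\text{for }y\in\pd\Omega,\ x\in\Omega\cap B_r(y).
\]
If $f$ is smooth, then also $|u(x)-f(y)|\leq C'|x-y|$, where $C'$ depends in addition on a bound for $\|f\|_{C^2}$.
\end{lemma}

\begin{proof}
Fix $K<K'<K_n$. Write $\xi=x-y$ and $t=z-f(y)$, and consider
\[
F=t^2-K'^2|\xi|^2-2\rho\,\eta(y)\cdot\xi+2\tau(t-a\cdot\xi)
\]
on the part of $S$ where $|\xi|\leq r:=\rho^2$. In the first case $\tau=0$. In the second, $a$ is the tangential gradient of $f$ at $y$. We choose $\rho$, then $\delta_1\leq\rho^2$, then $|\tau|\leq\rho^2$ small. Only $\tau$ depends on $\|f\|_{C^2}$.

Over $\pd\Omega$ we have $F\leq(K^2-K'^2+C\rho+C_f|\tau|)|\xi|^2\leq0$. Where $|\xi|=r$, the inequality $\eta(y)\cdot\xi\geq-C|\xi|^2$ gives
\[
F\leq4\delta_1^2-(K'^2-C\rho)r^2+C|\tau|\leq0 .
\]
Since $DF=-2\rho\,\eta(y)+O(\rho^2)$, an interior maximum would have $\nu_z=O(\rho)$. But then \eqref{eq:drift} gives
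\[
\dr F=2-2(n-1)K'^2-2(1+K'^2)\nu_z^2-X\cdot DF>0 .
\]
So $F\leq0$. This is the first estimate, and the two signs of $\tau$ give the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:small}(a)}\label{ssec:small}
Let $\delta=\min(\delta_0,\delta_1,1)$. For $k>R_0+1$, let $(P_k)$ be equation \eqref{eq:mod} on $\Omega\cap B_k$, with the value $0$ prescribed on $\pd B_k$. Here $\beta=\beta_k$, and $b$ is $x$ times a radial cutoff that equals $1$ on $B_{k-1}$ and $0$ on $\pd B_k$.

Consider solutions $u_k$ of $(P_k)$, for a sequence $k\to\infty$, which have $\|u_k\|\leq\delta$ and are $K$-Lipschitz on $\pd\Omega$. For every $\rho$, the function $p=\rho^2-|x|^2$ is admissible on $\{R_0<|x|<\rho\}$, because $\lev p=2|x|^2-2(n-1)$. So the $u_k$ are locally bounded by Lemma \ref{lem:propagate}. By Lemmas \ref{lem:grad} and \ref{lem:williams}, a subsequence converges locally uniformly on $\bar\Omega$ to a solution of $\el(u)=0$.

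In view of Lemma \ref{lem:isolated}, there are therefore $\eps>0$ and $k_0$ with the following property: for $k\geq k_0$, no solution of $(P_k)$ that is $K$-Lipschitz and bounded by $\eps$ on $\pd\Omega$ has $\|u\|=\delta$.

Now let $f$ be $K$-Lipschitz with $|f|\leq\eps$. Extend it to $\R^n$ with the same bounds, average over its group of symmetries, and mollify with radial kernels. This gives smooth $f_k\to f$ with the same bounds and symmetries. Apply Lemma \ref{lem:degree} to $(P_k)$, with the data $f_k$ on $\pd\Omega$ and $\mathcal O=\{\|u\|<\delta\}$. No solution lies on $\pd\mathcal O$. The gradient is bounded on $\pd\Omega$ by Lemma \ref{lem:williams} and on $\pd B_k$ by Corollary \ref{cor:boundary}. We obtain symmetric solutions $u_k\in\mathcal O$, and a subsequence converges to the desired solution. \qed

\section{Nonexistence}\label{sec:non}

\subsection{The boundary is a self-shrinker}

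\begin{theorem}\label{thm:zero}
If $h\equiv0$, then \eqref{eq:DP} has no solution for some smooth $f$. If $\pd\Omega$ is also compact, any sufficiently large constant will do.
\end{theorem}

\begin{proof}
\emph{Step 1: Test functions.}
For a function $w$ of $x$ alone, $\dr w$ depends only on $x$ and $\nu$. The inequalities in this step hold for all unit vectors $\nu$, so their constants do not depend on the solution.

By \eqref{eq:dist} and \eqref{eq:drift}, $\dr d\geq-|D^2d||\nabla d|^2-Cd$ near each boundary point. Choose $w\in C^\infty(\bar\Omega)$ with $0<w\leq1/2$ in $\Omega$ and $w=d+\mu d^2$ near $\pd\Omega$, where $\mu$ is a smooth function with $2\mu\geq|D^2d|+1$. Then, on each compact subset of $\bar\Omega$,
\[
\dr w\geq|\nabla d|^2-Cw .
\]
By Sard's theorem, there are radii $0=r_0<r_1<\dots$ with $r_{k+1}^2\geq r_k^2+1$ such that $\pd B_{r_k}$ is transverse to $\pd\Omega$ for $k\geq1$. Let $A_j=\bar\Omega\cap\{r_j\leq|x|\leq r_{j+1}\}$. Let $\chi(t)$ be smooth and nondecreasing, equal to $0$ for $t\leq0$, to $e^{-1/t}$ for small $t>0$, and to $1$ for $t\geq1$. For $k\geq1$ put
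\[
w_k=w+(1-w)\chi(|x|^2-r_k^2).
\]
We claim that there are constants $C_j>0$ such that
\begin{equation}\label{eq:wk}
\dr w_k\geq-C_jw_k\quad\text{over $A_j$, for all }k .
\end{equation}
On $A_j$ we have $w_k=w$ if $k>j$ and $w_k=1$ if $k<j$, so only $k=j$ needs an argument. On $A_k$, the function $w_k$ vanishes only on $\pd\Omega\cap\pd B_{r_k}$, and it suffices to work near this set. There,
\[
\dr w_k\geq|\nabla d|^2+\tfrac12\chi''\,\big|\nabla|x|^2\big|^2-C(\chi+\chi')-Cw .
\]
Transversality gives $|\nabla d|^2+|\nabla|x|^2|^2\geq c>0$. As $t\to0^+$, we have $\chi''\to0$ and $\chi+\chi'=o(\chi'')$. So $\dr w_k\geq-Cw\geq-Cw_k$, which proves \eqref{eq:wk}.

\emph{Step 2: The data.}
Choose increasing positive numbers $M_j\to\infty$ with $M_j^2\geq4C_j+6$. Let $f$ be smooth, with $f\geq M_{j+1}$ on $\pd\Omega\cap A_j$ for all $j$. Suppose that $u$ is a solution. By Corollary \ref{cor:frankel}(b), $u\geq M_1$. So for $k=1$ we have
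\begin{equation}\label{eq:induct}
u\geq M_j\quad\text{for }|x|\geq r_j,\quad0\leq j\leq k .
\end{equation}
Assume \eqref{eq:induct} for some $k$, and let $G=e^{z^2/4}+\eps|X|^2$. Note that
\[
\dr e^{z^2/4}\leq\Big(\frac12-\frac{z^2}4\Big)e^{z^2/4}.
\]
For small $\eps$ we thus have $\dr G<-C_jG$ over $A_j$ for $j\leq k$, and $\dr G<0$ on all of $S$. The quotient $w_k/G$ attains a positive maximum on $S$. By \eqref{eq:wk}, and because $w_k=1$ outside $B_{r_{k+1}}$, the maximum lies over $\pd\Omega$. There $w_k>0$ forces $|x|>r_k$, hence $z\geq M_{k+1}$. Letting $\eps\to0$, we get
\begin{equation}\label{eq:wkbound}
w_k\leq e^{(u^2-M_{k+1}^2)/4}\quad\text{in }\Omega .
\end{equation}
This gives \eqref{eq:induct} for $k+1$, so \eqref{eq:wkbound} holds for all $k$. Letting $k\to\infty$ at a fixed point of $\Omega$, we find $w\leq0$, a contradiction.
\end{proof}

\subsection{Conical data at a point where $h<0$}
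The classical nonexistence proofs control the solution in the interior by its boundary values. We have no such control, so our argument is local. In the rest of this section $K=K_n$.

\begin{lemma}\label{lem:vertex}
Let $q\in\pd\Omega$ with $h(q)<0$, let $z_0\in\R$, and let $a_0,C_0>0$. There is a $c>0$ such that every solution of $\el(u)=0$ on $\Omega\cap B_{a_0}(q)$ with
\[
u\geq z_0+K|x-q|-C_0d
\]
satisfies $u(q)\geq z_0+c$.
\end{lemma}

\begin{proof}
Write $r=|x-q|$ and $t=z-z_0$. No constant below depends on $u$.

\emph{Step 1: The graph is vertical at the vertex.}
Let $\ell(r)=\log\log(1/r)$. For $a_1$ small, put
\[
\omega(r)=\ell(r)-\ell(a_1)-C_0,\qquad w=z_0+Kr+\omega(r)d .
\]
Then $w\leq u$ on $\pd(\Omega\cap B_{a_1}(q))$. Inside, $d\leq r$ and $|Dw|\leq C\ell$. The smallest eigenvalue of $g^{ij}(Dw)$ is $(1+|Dw|^2)^{-1}$, and $D^2r\geq0$ has trace $(n-1)/r$. Hence
\[
g^{ij}(Dw)D_{ij}w-x\cdot Dw\geq\frac1{Cr\ell^2}-\frac C{r\log(1/r)}-C\ell,
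\]
with $C$ independent of $a_1$. The right side tends to infinity as $r\to0$. At a negative interior minimum of $u-w$, the left side would be at most $-u\leq|z_0|+C_0a_0$. So $u\geq w$ if $a_1$ is small.

Fix $a_2<a_1$ with $\omega(a_2)\geq0$. For $0<a<Ka_2$, let $S_a$ be the part of the graph over $\bar\Omega\cap\bar B_{a_2}(q)$ where $t\leq a$. On $S_a$ we have $Kr\leq t$. The boundary of $S_a$ lies over $\pd\Omega$ or in $\{t=a\}$. The function $Q=t^2-K^2r^2$ satisfies $0\leq Q\leq t^2$ and $|DQ|\leq Ct$ on $S_a$, and
\begin{equation}\label{eq:top}
Q\geq a\,\omega(a/K)\,d\quad\text{where }t=a .
\end{equation}
Because $(n-1)K^2=1$, we also have
\[
\dr Q=-2(1+K^2)\nu_z^2-X\cdot DQ\leq Ct .
\]

\emph{Step 2: The graph has contact of higher order with $\pd\Omega\times\R$.}
Let $\mu=|h(q)|/16$. By \eqref{eq:dist}, $\dr d\geq8\mu$ wherever $x$ is close to $q$ and $\nu$ is close to $\pm Dd$. Choose $\theta>0$ small, then $a$ small, and put
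\[
\gamma(t)=\frac\theta a\Big(1-\frac t{2a}\Big)+\mu\log\frac{t+\tau}a,\qquad\tau=ae^{-\theta/(\mu a)} .
\]
This function is concave, with $\gamma(0)=0$ and $\gamma(a)\geq\theta/(2a)$. On $[0,a]$ we have $0\leq\gamma\leq\theta/a+\mu$ and $t|\gamma'|\leq\theta/a+\mu$.

Let $F=d-\gamma(t)Q$. Since $\omega(a/K)\to\infty$ as $a\to0$, \eqref{eq:top} shows that $F\leq0$ on the boundary of $S_a$. Since $|D(\gamma Q)|\leq C(\theta+a)$, an interior maximum of $F$ has $\nu=\pm Dd+O(\theta+a)$. In particular $\nu_z$ is small there, and
\[
J:=2\nabla Q\cdot\nabla t+Q\,\dr t=4t-2\nu_z\,\nu\cdot DQ-zQ
\]
lies between $2t$ and $6t$. Therefore
\begin{align*}
\dr(\gamma Q)&=\gamma\,\dr Q+\gamma'J+\gamma''Q|\nabla t|^2\\
&\leq C\Big(\frac\theta a+\mu\Big)t-\frac{\theta t}{a^2}+6\mu\leq7\mu .
\end{align*}
This gives $\dr F\geq\mu$, which is impossible. Hence $d\leq\gamma(t)t^2$ on $S_a$.

\emph{Step 3: Conclusion.}
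Choose $c\in(0,a/2)$ small, with $\gamma(2c)\leq\mu/4$. Then $F_1=d-\mu(t-c)^2$ is nonpositive on the boundary of $S_{2c}$. At an interior maximum we would have $\nu=\pm Dd+O(c)$ and $\dr F_1\geq8\mu-2\mu-Cc>0$. So $F_1\leq0$ on $S_{2c}$. In particular, $u\neq z_0+c$ in $\Omega\cap B_{a_2}(q)$. Since $u>z_0+c$ at $q+a_2\eta(q)$, continuity along the normal gives $u(q)\geq z_0+c$.
\end{proof}

\subsection{A one-sided bound}
A solution need not satisfy the hypothesis of Lemma \ref{lem:vertex}, since it may fall vertically from the boundary. However, it cannot both fall and rise steeply at nearby points.

\begin{lemma}\label{lem:dichotomy}
Given $y\in\pd\Omega$ and $r,M>0$, there is an $L>0$ such that the following holds for all small $\rho$. If $\el(u)=0$ and $|u|\leq M$ on $\Omega\cap B_r(y)$, and $|u|\leq\rho$ on $\pd\Omega\cap B_r(y)$, then one of the inequalities $u\geq-L\rho$, $u\leq L\rho$ holds throughout $\Omega\cap B_{4\rho}(y)$.
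\end{lemma}

\begin{proof}
Otherwise there are $\rho_j\to0$, solutions $u_j$, and points $x_j^\pm$ of $\Omega\cap B_{4\rho_j}(y)$ with $\pm u_j(x_j^\pm)>j\rho_j$. Move $(x_j^+,u_j(x_j^+))$ to the origin and dilate by $1/\rho_j$. Let $E_j$ be the image of the subgraph of $u_j$, and let $d_j$ be the rescaled distance $d$.

Fix a ball $B\subset\R^{n+1}$. For large $j$, the boundary of the graph lies far below $B$, so $E_j\cap B\subset\{d_j>\sigma_j\}$ for some $\sigma_j>0$. The unit field $Dd_j$ has divergence $O(\rho_j)$ in $B$. The normal of the graph, extended to be independent of $z$, has divergence $O(\rho_j)$ in $B\cap\{d_j>0\}$, because $|u_j|\leq M$.

Let $E$ differ from $E_j$ within a compact subset of $B$, and put $E'=E\cap\{d_j>\sigma_j\}$. The divergence theorem for the two fields shows that the perimeters satisfy
\begin{align*}
P(E';B)&\leq P(E;B)+C\rho_j|(E\setminus E')\cap B|,\\
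P(E_j;B)&\leq P(E';B)+C\rho_j|(E'\triangle E_j)\cap B| .
\end{align*}
So $P(E_j;B)\leq P(E;B)+C\rho_j|E\triangle E_j|$. By the compactness theorem for such almost minimizers \cite[Section 21.5]{Ma}, a subsequence of the $E_j$ converges in $L^1_{\rm loc}$ to a perimeter minimizer in $\R^{n+1}$ whose boundary contains $0$. The limit lies in $\{\eta(y)\cdot x\geq-4\}$. A nontrivial perimeter minimizer that lies in a half-space is a half-space \cite[Theorem 17.4]{Gi}, so the limit is $\{\eta(y)\cdot x>0\}$.

Consequently, the proportion of the ball $B_{\rho_j}(y+6\rho_j\eta(y))$ on which $u_j>0$ tends to $1$. Along a further subsequence, the same holds for $-u_j$. This is absurd.
\end{proof}

\begin{lemma}\label{lem:local}
Let $h(y)<0$ and $r,M>0$. There is a $K$-Lipschitz function $f\in C_c^\infty(B_r(y))$ such that no solution of $\el(u)=0$ on $\Omega\cap B_r(y)$ with $|u|\leq M$ equals $f$ on $\pd\Omega\cap B_r(y)$.
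\end{lemma}

\begin{proof}
For small $\rho$, take $y'\in\pd\Omega$ with $|y'-y|=2\rho$. Then $h(y')<0$. Let $f$ be a radial mollification, at a scale less than $\rho/2$, of
\[
f_0=K(\rho-|x-y'|)^+-K(\rho-|x-y|)^+ .
\]
By convexity, $f\geq f_0$ on $B_{\rho/2}(y)$ and $f\leq f_0$ on $B_{\rho/2}(y')$. Suppose that $u$ is a solution as in the statement, and apply Lemma \ref{lem:dichotomy}. We treat the case $u\geq-L\rho$. In the other case, one argues with $-u$ at $y'$.

Move $y$ to the origin and dilate by $1/\rho$, keeping the notation $u$, $\Omega$, $d$. Then $D^2d$ and the mean curvature of the graph are $O(\rho)$. Fix a smooth $\zeta\geq0$ that equals $0$ on $B_{1/4}$ and $1$ on $\pd B_{1/2}$. For every unit vector $e$,
\[
u\geq\varphi_e:=-K+Ke\cdot x-L\zeta\quad\text{on }\pd(\Omega\cap B_{1/2}).
\]
Lemma \ref{lem:barrier}, applied to $-\varphi_e$, gives $d_0$ and $\psi$, independent of $e$ and $\rho$, with $\psi(d_0)\geq L$. For small $\rho$, the graph of $\varphi_e-\psi(d)$ over $B_{1/2}\cap\{0<d<d_0\}$ has mean curvature at least a fixed positive constant. So it cannot touch a vertical translate of the graph of $u$ from below at an interior point. It follows that $u\geq\varphi_e-\psi'(0)d$ in $\Omega\cap B_{1/2}$.

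Fix such a $\rho$, take the supremum over $e$, and return to the original scale:
\[
u\geq f_0(y)+K|x-y|-\psi'(0)d\quad\text{in }\Omega\cap B_{\rho/4}(y).
\]
Lemma \ref{lem:vertex} gives $f(y)\geq f_0(y)+c$, where $c>0$ does not depend on the scale of mollification. For a small enough scale this is false.
\end{proof}

\subsection{Proof of Theorem \ref{thm:small}(b)}
Let $h(y_0)<0$. Choose disjoint balls $B_{r_j}(y_j)$ that converge to $y_0$, with $y_j\in\pd\Omega$, $h(y_j)<0$ and $r_j<\min(\eps,1/2)$. Let $f$ be the sum of the functions given by Lemma \ref{lem:local} for these balls and $M=1$. It is $K$-Lipschitz, bounded by $\min(\eps,1/2)$, and smooth except at $y_0$. A solution would satisfy $|u|\leq1$ near $y_0$ by continuity, which contradicts Lemma \ref{lem:local} for large $j$.

Now let $n=2$, and let $I\subset\pd\Omega$ be a compact arc on which $h<0$. Choose finitely many disjoint balls of radius at most $1/k$ whose centers lie in $I$ and are $1/k$-dense in it. Let $f_k$ be the sum of the corresponding functions of Lemma \ref{lem:local} with $M=k$. It is smooth, $K$-Lipschitz and bounded by $1/k$. We claim that \eqref{eq:DP} has no solution with data $f_k$ for large $k$.

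Otherwise, along a subsequence, there are solutions $u_k$ whose graphs $S_k$ converge locally, as closed sets, to some $S_\infty\subset\bar\Omega\times\R$. Every $y\in I$ is a limit of points where $|u_k|>k$. By the intermediate value theorem, $S_\infty$ contains $\{y\}\times[1,\infty)$ or $\{y\}\times(-\infty,-1]$. Each alternative defines a closed subset of $I$. After a change of sign, $S_\infty$ therefore contains $I'\times[1,\infty)$ for an open subarc $I'$.

In $\{z>1\}$, the $S_k$ have no boundary, and their curvatures are locally uniformly bounded. Indeed, the usual blow-up would otherwise produce a complete nonflat minimal surface in $\R^3$ with $\nu_z\geq0$, whereas the normals of such a surface are dense in the sphere \cite{Os}. The $S_k$ are embedded, and minimal for a conformal metric. So $S_\infty\cap\{z>1\}$ is a lamination whose leaves satisfy \eqref{eq:shrinker}; see \cite[Appendix B]{CM4}.

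The leaves through points of $I'\times(2,3)$ are tangent to this cylinder. Those through nearby points are graphs of nonnegative functions over a common disk in the cylinder, and each of these functions has a zero. Any two of them thus meet, and so they coincide. Hence a piece of the cylinder lies in a leaf, which contradicts $h<0$. \qed

\medskip
Section \ref{sec:large}, Theorem \ref{thm:zero} and Theorem \ref{thm:small}(b) together prove Theorem \ref{thm:large}.

\section{Uniqueness}\label{sec:unique}

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
We build two barriers whose supports cross inside $\Omega$ and are disjoint on $\pd\Omega$.

Let $h(y_0)>0$. Near $y_0$ use coordinates $(s,t)\in\R^{n-1}\times\R$, where $\eps s$ are the normal coordinates at $y_0$ of the nearest boundary point and $\eps^2t=d$. With the normal pointing towards increasing $t$, a hypersurface $\{t=\sigma(s)\}$ has Gaussian mean curvature
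\begin{equation}\label{eq:expansion}
h(y_0)+\Delta\sigma+O(\eps).
\end{equation}
For $i=1,2$, let $\sigma_i$ be the radial solution of $\Delta\sigma_i=-h(y_0)$ on $\R^{n-1}\setminus\{0\}$ that vanishes for $|s|=i$ and $|s|=i+2$. It is positive between these radii and negative outside them. Put
\[
p_i=\theta^2|s|^4-(t-\sigma_i)^2,\qquad V_i=\{p_i\geq0,\ t\geq0,\ \tfrac12\leq|s|\leq5\}.
\]
Fix $\theta>0$ so small that the compact sets $V_i$ avoid $|s|=1/2$ and $|s|=5$, and that $V_1\cap V_2\cap\pd\Omega=\emptyset$. The graphs of $\sigma_1$ and $\sigma_2$ cross in $\{2<|s|<3\}$, so $V_1\cap V_2\neq\emptyset$. The zero set of $p_i$ consists of the graphs $t=\sigma_i\pm\theta|s|^2$, on which \eqref{eq:expansion} equals $\pm2(n-1)\theta+O(\eps)$. For small $\eps$, we thus have $Dp_i\neq0$ and $\lev p_i>0$ on $V_i\cap\{p_i=0\}$.

\begin{claim}\label{claim:touch}
There are $k$ and $\Lambda$ such that $v_i=\Lambda p_i^{1/(2k)}$ has the following property: if $\el(u)=0$ in $\Omega$ and $u\geq v_i$ on $V_i$, then $u>v_i$ on $V_i\cap\Omega$.
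\end{claim}

At a point of equality, $F=p_i-(z/\Lambda)^{2k}$ has a local maximum on $S$. There $(z/\Lambda)^{2k}=p_i$, so for fixed $k$,
\[
0\geq\dr F=\dr p_i+2kp_i+O(\Lambda^{-2}),\qquad DF=(Dp_i,O(\Lambda^{-1})).
\]
Choose $c>0$ such that $|Dp_i|\geq c$ and $\lev p_i\geq c$ on $V_i\cap\{p_i\leq c\}$. On this set $\dr p_i=\lev p_i+O(\Lambda^{-1})$. On the rest of $V_i$ we have $\dr p_i+2kp_i\geq2kc-C$. Choosing the integer $k$ and then $\Lambda$ large, we get a contradiction in both cases. This proves the claim.

Let $M$ exceed $\max v_1$ and $\max v_2$. Let $f_0$ be bounded and smooth, equal to $M$ on $V_1\cap\pd\Omega$ and to $-M$ on $V_2\cap\pd\Omega$. For $-1\leq\tau\leq1$, put
\[
f_\tau=(1-|\tau|)f_0+\tau M .
\]
Suppose that each $f_\tau$ has only one solution $u_\tau$. By the compactness argument of Section \ref{sec:large}, $u_\tau$ then depends continuously on $\tau$, locally uniformly on $\bar\Omega$.

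The set of $\tau\in[0,1]$ with $u_\tau>v_1$ on $V_1$ is open. It contains $1$ by Corollary \ref{cor:frankel}(b). It is closed by Claim \ref{claim:touch}, since $f_\tau=M$ on $V_1\cap\pd\Omega$. So $u_0>0$ on $V_1$. The same argument for $-u_{-\tau}$ shows that $u_0<0$ on $V_2$. This contradicts $V_1\cap V_2\neq\emptyset$.
\end{proof}

\section{Remarks}

\begin{remark}
Corollary \ref{cor:ball} follows from Theorems \ref{thm:large} and \ref{thm:small} and Lemma \ref{lem:infinity}, except for the uniformity of $\eps$. To see the latter, fix $R_1>0$. The constants of Lemma \ref{lem:williams} are uniform for $R$ near $R_1$. Take $\delta_0$ from Lemma \ref{lem:isolated} for the radius $R_1$. The compactness argument of Section \ref{ssec:small} is unchanged if the radii vary and converge to $R_1$. So one $\eps$ serves for all $R$ near $R_1$, and a finite cover gives the assertion.
\end{remark}

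\begin{remark}
If $\pd\Omega$ is compact and $h\equiv0$, Corollary \ref{cor:boundary} can replace Lemma \ref{lem:williams} in Section \ref{ssec:small}, and no Lipschitz bound is needed. So at the critical radius $R=\sqrt{n-1}$, all continuous data of small supremum norm are attained, while large constants are not.
\end{remark}

\begin{remark}
For $n=2$, Theorem \ref{thm:large} remains true with $C^\infty(\pd\Omega)$ in place of $C(\pd\Omega)$. For $n\geq3$, we have not determined whether the singular point of the data in Theorem \ref{thm:small}(b) can be avoided.
\end{remark}

\end{document}
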